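# The β-transformation with a hole: all bases and all periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every real $\beta>1$ and every interval $(a,b)$, we determine the exact set of periods of the cycles of $x\mapsto\beta x \bmod 1$ that avoid $(a,b)$. We also decide whether the survivor set is nonempty, uncountable, or of positive Hausdorff dimension. This extends, sharpens and corrects Clark's theorem for $1<\beta<2$. We then show that the structure behind these results breaks down for the maps $\beta x+\alpha \bmod 1$.

## 1. Introduction

Fix $\beta>1$ and let $Tx=\beta x \bmod 1$ on $[0,1)$. For $0\le a<b<1$, let $J=J(a,b)$ be the set of points whose orbit meets neither $(a,b)$ nor $0$. Discarding the preimages of $0$ loses no information. They are countable, and a nonzero one survives exactly when some $j/\beta\in(0,1)$ lies outside the hole.

Let $\mathrm{Per}(a,b)$ be the set of least periods of the cycles in $J$, and put

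$$
\begin{aligned}
D_0&=\{(a,b):J\neq\emptyset\}, & D_1&=\{(a,b):J\text{ is uncountable}\},\\
D_+&=\{(a,b):\dim_H J>0\}, & D_2&=\{(a,b):\mathrm{Per}(a,b)\text{ is cofinite}\}.
\end{aligned}
$$

### Previous results

- For $\beta=2$, these sets were described by Glendinning and Sidorov [GS] and by Hare and Sidorov [HS]. The underlying binary shifts are also classified in [LM] and [KSZ]. For periods of Lorenz-like maps see [ALMT], and for holes at their discontinuity see [SLD].
- For $1<\beta<2$, Clark [C, Theorem 5.1] described the boundaries of $D_0$, $D_1$ and $D_2$.
- For integer $\beta$, Agarwal [Ag] characterized $D_+$.
- For $a=0$, Allaart and Kong [AK1, AK2], following [KKLL], found the threshold for positive dimension for every $\beta>1$. Bi [Bi] computed thresholds for individual periods in special bases.

### What is new

1. Theorem A determines $D_0$, $D_1$, $D_+$ and $D_2$, including their boundary points, for **every $\beta>1$ and every hole**. I know of no earlier classification for non-integer $\beta>2$ and $a>0$.
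2. Theorem A gives **the whole set $\mathrm{Per}(a,b)$**, whereas $D_2$ records only whether it is cofinite. For general holes this is new for $1<\beta<2$ as well.
3. Theorem A repairs the second assertion of [C, Theorem 5.1], which is false as stated.
4. Theorem C shows that survivor sets of $\beta x+\alpha \bmod 1$ can behave in a way that is impossible for $\alpha=0$.

**Example 1.** Take $\beta=7/4$, $a=64/279$ and $b=\beta a$. The point $a$ lies on a surviving 3-cycle. A surviving orbit that goes below $b$ passes through $[a,b)$, so it hits $a$. An orbit that stays in $[b,1)$ has no digit block $00$, since $b>\beta^{-2}$. It then has no block $11$, since the expansion of $1$ begins $1100$.

Hence $J$ is countable and $\mathrm{Per}(a,b)=\{2,3\}$. But [C, Theorem 5.1] asserts that $(a,b)\in D_2$ whenever $b<\inf X_{1/2}=16/33$, and this inequality holds here. The supporting result [C, Lemma 3.4] covers only a smaller range of $b$.

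## 2. Statement of results

Sequences are ordered lexicographically, and $\sigma$ is the shift. The *tails* of $y$ are the sequences $\sigma^ny$, $n\ge0$, and $y$ *ends in* each of its tails. Put $\pi(x_1x_2\dots)=\sum x_i\beta^{-i}$. Let $d(x)$ be the greedy expansion of $x$, let $d(x^-)=\lim_{z\uparrow x}d(z)$, and let $\mathbf r=d(1^-)$.

By Parry's theorem [P], $d$ is an increasing bijection from $[0,1)$ onto the digit sequences all of whose tails are less than $\mathbf r$. Equivalently, these are the sequences all of whose tails have $\pi$-value in $[0,1)$. The inverse of $d$ is $\pi$, and $d\circ T=\sigma\circ d$.

### Binary pairs

Let $\Sigma=\{0,1\}^{\mathbb N}$, and let $\Sigma'$ be the set of sequences in $\Sigma$ that are not eventually constant. A *pair* $(A,B)$ consists of an initial segment $A$ of $0\Sigma$ and a final segment $B$ of $1\Sigma$. Either may be empty. Put

$$\Omega(A,B)=\{y\in\Sigma':\sigma^ny\in A\cup B\text{ for all large }n\}.$$

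As in [LM, KSZ], we use the substitutions

$$L:0\mapsto0,\ 1\mapsto10;\qquad M:0\mapsto01,\ 1\mapsto10;\qquad R:0\mapsto01,\ 1\mapsto1.$$

A finite word $\theta$ in $L,M,R$, possibly empty, is read as a composition. Put $s_\theta=\theta(01)$ and $t_\theta=\theta(10)$. These are the balanced pairs of [GS, C] and their Farey descendants. Let $\omega$ denote an infinite word in $L,M,R$ that ends in neither $L^\infty$ nor $R^\infty$. We consider three kinds of condition on a pair.

- $P(\theta)$: $s_\theta^\infty\in A$ and $t_\theta^\infty\in B$.
- $H(\theta)$: $P(\theta)$ holds, and either $A$ has an element greater than $s_\theta t_\theta^\infty$ or $B$ has an element less than $t_\theta s_\theta^\infty$.
- $Q(\omega)$: $\theta(0^\infty)\in A$ and $\theta(1^\infty)\in B$ for every prefix $\theta$ of $\omega$.

A word $\theta$ or $\omega$, and the corresponding condition, is *primary* if the word contains no $M$.

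### The two pairs of a hole

Let $E=\{x:T^nx\ge x\text{ for all }n\}$. For $x\notin E$, let $n$ be least with $T^nx<x$. The first $n$ digits of $x$ form its *descent word*. By Lemma 4.1 below, the points with descent word $v$ form an interval $I_v=[p_v,q_v)$, where

$$p_v=\pi(v0^\infty),\qquad q_v=\min\Big\{\pi(v^\infty),\ \min_{0\le j\le|v|}\big(\pi(v_1\dots v_j0^\infty)+\beta^{-j}\big)\Big\}.$$

**The first pair** describes orbits that keep jumping across the hole. If $b\in E$, put $q=b$ and $A_1=B_1=\emptyset$. Otherwise let $u$ be the descent word of $b$, put $q=q_u$, and let $\phi$ be the substitution $0\mapsto0$, $1\mapsto u$. Define

$$A_1=\{0y:\phi(0y)\le d(a),\ \phi(y)<d(q^-)\},\qquad B_1=\{1y:\phi(1y)\ge d(b)\}.$$

**The second pair** describes orbits that stay above the hole. Put $c=\lceil\beta\rceil-2$, so that the largest digit is $c+1$. Let $\xi=c/(\beta-1)$, the largest fixed point of $T$.

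- If $b\ge c/\beta$, put $\psi(y)_i=c+y_i$ and
$$A_2=\{0y:\psi(y)<\mathbf r\},\qquad B_2=\{1y:\psi(y)\ge d(b)\}.$$
- If $b<c/\beta$, put $\psi(y)_i=c+y_{i+1}-y_i$ and
$$A_2=\{0y:\psi(0y)<\mathbf r\},\qquad B_2=\{1y:\psi(1y)\ge d(b)\}.$$

Write $\Omega_i=\Omega(A_i,B_i)$.

Finally, put $\varepsilon_n=\beta^{-1}/(1-\beta^{-n})$. Let $N$ be the least $n\ge1$ satisfying one of the following conditions, with $N=\infty$ if there is none.

- **(N1)** $\varepsilon_n\le a$.
- **(N2)** Some descent word $v$ has $p_v>b$ and $p_v/(1-\beta^{-n})\in I_v\cap[0,\beta a]$.
- **(N3)** $b<c/\beta$, and either $\xi-\varepsilon_n\ge b$ or $\xi+\varepsilon_n<1$.

Condition (N2) forces $|v|<n$, because $q_v\le p_v/(1-\beta^{-|v|})$.

**Theorem A.** *Let $\beta>1$ and $0\le a<b<1$.*

**(1)** *The set $\mathrm{Per}(a,b)$ consists exactly of:*

- *all integers $n\ge N$;*
- *the lengths $|\phi(s_\theta)|$ for which $(A_1,B_1)$ satisfies $P(\theta)$;*
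- *the lengths $|s_\theta|$ for which $(A_2,B_2)$ satisfies $P(\theta)$;*
- *the number $1$, if $b\le\xi$.*

**(2)** *We have $N<\infty$ if and only if*

$$\beta a>q,\quad\text{or}\quad b<\xi-1/\beta,\quad\text{or}\quad\big(b<c/\beta\text{ and }\xi+1/\beta<1\big).\tag{$*$}$$

*In that case $(a,b)$ lies in all four sets $D_0,D_1,D_+,D_2$.*

**(3)** *If $(*)$ fails, membership is decided as follows.*

| $(a,b)$ lies in | if and only if |
|---|---|
| $D_0$ | $b\le\xi$, or one of the two pairs satisfies a primary $P$ or a primary $Q$ |
| $D_1$ | one of the two pairs satisfies some $H$ or some $Q$ |
| $D_+$ | one of the two pairs satisfies some $H$ |
| $D_2$ | one of the two pairs satisfies a primary $H$ |

Geometrically, consider a horizontal strip $b\in I_u$. Everything to the right of $a=q_u/\beta$ lies in $D_2$. To the left, the first pair contributes a truncated copy of the doubling-map picture, transported by $\pi\circ\phi$. The second pair depends only on $b$. For instance, when $\beta=5/2$, the strips above $\xi=2/3$ are those with $u=1^j2$, $j\ge0$.

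**Corollary B.** *Let $\beta>1$.*

1. *If $\mathrm{Per}(a,b)$ contains three pairwise coprime integers greater than $1$, then it is cofinite and $\dim_HJ>0$. In general, two such integers do not suffice.*
2. $\inf\{b-a:J(a,b)=\emptyset\}=(1-1/\beta)\sup E$.

**Theorem C.** *There are $\beta>3$, $\alpha\in(0,1)$ and an interval hole for which the survivor set of $\beta x+\alpha \bmod 1$ has no cycle and carries two distinct ergodic measures with the same support. No set $J(a,b)$ for a map $\beta x \bmod 1$ has these properties.*

**Sources of ideas.** The alphabet $\{0,u\}$ is suggested by Clark's trees with roots $0$ and a balanced word. The intervals $I_v$ are variants of the Lyndon intervals of [KKLL]. The second form of $\psi$ is essentially the map $\Phi_1$ of [AK2]. The main new step is Lemma 4.4, which shows that these codings account for every orbit when $(*)$ fails.

## 3. Binary shifts

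Proposition 3.2 is known in substance [LM, GS, HS, KSZ]. We prove it because we need segments with arbitrary open or closed ends. Proposition 3.3 is in the spirit of [ALMT], but keeps track of both letter counts.

Fix a pair $(A,B)$ and write $\Omega=\Omega(A,B)$. The *content* of a word is the vector (number of 0s, number of 1s). A word is *primitive* if it is not a proper power. A *cycle word* of $\Omega$ is a primitive word $w$ with $w^\infty\in\Omega$. "Symmetry" means exchanging $0$ with $1$ and $L$ with $R$.

Each $\theta$ is continuous and strictly increasing on $\Sigma$, preserves first letters, and maps $\Sigma'$ into $\Sigma'$. So $(\theta^{-1}A,\theta^{-1}B)$ is a pair, and we call its shift $\Omega_\theta$. This pair satisfies $P(\theta')$ or $H(\theta')$ exactly when $(A,B)$ satisfies $P(\theta\theta')$ or $H(\theta\theta')$, respectively. For $H$, use continuity and the fact that points of $\Sigma'$ are limits from both sides.

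**Lemma 3.1.** *Let $y\in\Sigma'$.*

1. *$\theta(y)\in\Omega$ if and only if $y\in\Omega_\theta$.*
2. *If $\theta(y)$ is eventually periodic, so is $y$. If $y$ ends in $w^\infty$ with $w$ primitive, then $\theta(w)$ is primitive.*

*Proof.* By induction and symmetry it suffices to treat $L$ and $M$.

(1) "Only if" is clear. For "if", we must check the late tails that start inside a block.

For $L$, these are $0L(z)=L(0z)$, where $1z$ is a late tail of $y$. Some $01^jz$ is then a late tail too, and $L(0z)\le L(01^jz)\in A$.

For $M$, up to symmetry, they are $1M(z)$, where $0z$ is a late tail of $y$. Some $10^jz$ with $j\ge1$ is a late tail too. The sequence $M(10^jz)\in B$ begins with $100$, so it is less than $1M(z)$.

(2) In $L(y)$, the block boundaries are exactly the positions following a $0$. In $M(y)$, they are the positions at even distance from the middle of any factor $00$, and this factor occurs infinitely often. So an eventual period of $\theta(y)$ carries blocks to blocks, and it comes from an eventual period of $y$. ∎

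### Renormalization

Suppose $(01)^\infty\notin A$. Then each $y\in\Omega$ has only finitely many factors $011$, hence only finitely many factors $11$. It also does not end in $(01)^\infty$. So $y$ ends in $L(z)$ for some $z\in\Sigma'$. The symmetric statement holds if $(10)^\infty\notin B$. This gives the first three of the following five exclusive cases.

- **Case ∅:** $(01)^\infty\notin A$ and $(10)^\infty\notin B$. Then $\Omega=\emptyset$.
- **Case L:** $(01)^\infty\notin A$ and $(10)^\infty\in B$. Each $y\in\Omega$ ends in $L(z)$ with $z\in\Omega_L$.
- **Case R:** the symmetric case.
- **Case H:** $H(\mathrm{id})$ holds.
- **Case M:** $P(\mathrm{id})$ holds and $H(\mathrm{id})$ fails. Each $y\in\Omega$ ends in $(01)^\infty$, or in $M(z)$ with $z\in\Omega_M$.

To justify Case M, put $W=[(01)^\infty,(10)^\infty]$. Every $y\in\Sigma'$ has arbitrarily late tails in $W$, namely tails beginning with $011$ or $100$, or equal to $(01)^\infty$. Since $H(\mathrm{id})$ fails, $W\cap(A\cup B)\subset01W\cup10W$. Iterating this inclusion proves the claim.

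In Cases L, M and R, pull the pair back by that substitution and repeat. Stop in Cases ∅ and H. This produces a finite or infinite *address* $\omega_1\omega_2\dots$, with prefixes $\theta_n$. By induction:

> **(†)** Each $y\in\Omega$ ends in $\theta_n(z)$ with $z\in\Omega_{\theta_n}$, or in $s_{\theta_j}^\infty$ for some $j<n$ with $\omega_{j+1}=M$.

There are three possible outcomes.

**(I)** *The process stops in Case H.* Then some $H(\theta_n)$ holds.

**(II)** *It stops in Case ∅, or the address ends in $L^\infty$ or $R^\infty$.* Then some $\Omega_{\theta_n}$ is empty, so $\Omega$ is countable. Indeed, if $\Omega\ne\emptyset$, then $A$ has an element greater than $010^\infty$. It therefore contains $(010^j)^\infty=L^j((01)^\infty)$ for large $j$, and the address is not $L^\infty$. Apply this observation and its mirror image to the pulled-back pairs.

**(III)** *The address $\omega$ is infinite and ends in neither $L^\infty$ nor $R^\infty$.* Then $|\theta_n(0)|$ and $|\theta_n(1)|$ tend to infinity, and $Q(\omega)$ holds. Indeed, given $n$, choose $j\ge n$ with $\omega_{j+1}\ne L$. Then $\theta_n(0^\infty)\le\theta_j((01)^\infty)\in A$. The argument for $B$ is symmetric.

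**Proposition 3.2.**

- (a) *If $H(\theta)$ holds, then for some $n_0$ the set $\Omega$ contains $\theta(y)$ for all concatenations $y$ of the words $1(10)^n$, $n\ge n_0$, or for all concatenations of the words $0(01)^n$, $n\ge n_0$.*
- (b) *$\Omega$ is uncountable if and only if some $H$ or some $Q$ holds.*
- (c) *$\Omega\ne\emptyset$ if and only if a primary $P$ or a primary $Q$ holds.*
- (d) *If no $H$ holds, then for each $\ell$ there are two words of length at least $\ell$ such that all but countably many elements of $\Omega$ end in a concatenation of them.*
- (e) *If no primary $H$ holds, the contents of all cycle words are integer multiples of one vector with positive integer entries.*

*Proof.* (a) By Lemma 3.1 and symmetry, assume that $\theta=\mathrm{id}$ and that $A$ has an element greater than $01(10)^\infty$. Take a concatenation of words $1(10)^n$, $n\ge n_0$. Its tails beginning with $1$ exceed $(10)^\infty$. Its other tails begin with $010$ or with $01(10)^{n_0}$, so they lie in $A$ if $n_0$ is large.

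(b) Necessity follows from the three outcomes, and $H$ is sufficient by (a).

Suppose $Q(\omega)$ holds, and let $\theta_n$ be the prefixes of this $\omega$. Put $x=\lim\theta_n(0^\infty)$ and $x'=\lim\theta_n(1^\infty)$. Then $A\cup B$ contains everything outside $[x,x']$. Apply Lemma 3.1 to the closed pair with endpoints $s_{\theta_n}^\infty$ and $t_{\theta_n}^\infty$. It shows that no tail of $s_{\theta_n}^\infty$ lies strictly between these endpoints. In the limit, the orbit closure $Y$ of $x$ avoids $(x,x')$. So $Y\setminus\Omega$ is countable.

For each $n$ we have $x=\theta_n(x^{(n)})$, where $x^{(n)}$ is the corresponding limit for the shifted word $\omega$. For large $m$, both images of letters under $\omega_{n+1}\cdots\omega_m$ contain both letters, so $x^{(n)}\in\Sigma'$. Hence each prefix $\theta_n(0)$ of $x$ recurs. By Lemma 3.1(2), $x$ is not periodic, since $|\theta_n(01)|\to\infty$. Thus $Y$ is perfect, and therefore uncountable.

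(c) Sufficiency follows from Lemma 3.1 and (b). If no primary $P$ holds, Cases M and H never occur. In outcome (II), (†) then gives $\Omega=\emptyset$. In outcome (III), a primary $Q$ holds.

(d) In outcome (II) there is nothing to prove. In outcome (III), use (†) with the words $\theta_n(0)$ and $\theta_n(1)$.

(e) If the address has no $M$, we are in outcome (II) or (III). Then (†) and Lemma 3.1(2) exclude cycle words. Otherwise the address begins with $\theta M$ for some $\theta$. The same two facts show that every cycle word is a rotation of $s_\theta$ or of some $\theta M(w')$. Its content is then a multiple of the content of $s_\theta$. ∎

**Proposition 3.3.** *The contents of the cycle words of $\Omega$ are exactly the contents of the words $s_\theta$ for which $P(\theta)$ holds.*

*Proof.* If $P(\theta)$ holds, $s_\theta$ is a cycle word by Lemma 3.1. For the converse, we use induction on the length of a cycle word $w$, for all pairs at once. Write its content as $k(m_0,m_1)$ with $m_0,m_1$ coprime. Put $m=m_0+m_1$ and $\gamma=m_1/m$.

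By Euclid's algorithm, some primary $\theta$ has $s=s_\theta$ and $t=t_\theta$ of content $(m_0,m_1)$. Moreover $s=01z$ and $t=10z$, where $0z1$ is a lower Christoffel word. This means that the first $i$ letters of $(0z1)^\infty$ contain $\lfloor i\gamma\rfloor$ ones. Indeed, applying $L$ or $R$ to $(s,t)$ replaces $0z1$ by its image under $(0\mapsto0,\ 1\mapsto01)$ or under $R$, respectively. Both substitutions preserve lower Christoffel words [BLRS, Part I, Chapter 2].

Let $S_j$ count the ones among the first $j$ letters of $w^\infty$. Choose $j\ge1$ maximizing the periodic function $S_j-j\gamma$, and put $x=\sigma^jw^\infty$. The $j$th letter is $1$, so $1x\in B$. The first $i$ letters of $x$ contain at most $\lfloor i\gamma\rfloor$ ones, so $x\le(0z1)^\infty$ and $1x\le t^\infty$. Thus $t^\infty\in B$, and by symmetry $s^\infty\in A$. So $P(\theta)$ holds, which settles the case $k=1$.

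Let $k\ge2$. If $x$ begins with $0z1$, then $j+m$ is also a maximizer. Since $w$ is primitive, we can therefore choose $j$ so that $x$ does not begin with $0z1$. Consider the word

$$g=0z0\;1z1\;(0z1)^{k-2}.$$

Its first $i$ letters contain $\lfloor i\gamma\rfloor$ ones for every $i\le km$ except $i=m$. If $x$ first differed from $g$ by a larger letter, this could happen only at position $m$. Then $x$ would begin with $0z1$, which we have excluded. As $x$ has period $km$, we get $1x\le1g^\infty=(tst^{k-2})^\infty$. Together with symmetry, this gives

$$(tst^{k-2})^\infty\in B,\qquad (sts^{k-2})^\infty\in A.$$

If $A$ has an element greater than $st^\infty$, then $P(\theta MR^{k-2})$ holds, since its two words are $st^{k-1}$ and $tst^{k-2}$. These have the content of $w$. Symmetrically, if $B$ has an element less than $ts^\infty$, use $\theta ML^{k-2}$.

In the remaining case, $P(\theta)$ holds and $H(\theta)$ fails. We claim that the address begins with $\theta M$. For empty $\theta$ this is the definition of Case M. If $\theta$ begins with $L$, then every element of $A$ is at most $st^\infty<L(01^\infty)=(01)^\infty$. Also $t^\infty\le L(1^\infty)=(10)^\infty$. So we are in Case L, and we continue with the pulled-back pair. The case of $R$ is symmetric.

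By (†) and Lemma 3.1, $w$ is a rotation of $\theta M(w')$, where $w'$ is a cycle word of $\Omega_{\theta M}$ of length $k<|w|$. By induction, $P(\theta M\theta')$ holds for some $\theta'$ with $|s_{\theta'}|=k$. The word $s_{\theta M\theta'}$ has the content of $w$. ∎

## 4. Reduction to the two pairs

**Lemma 4.1.** *The points with a given descent word $v$ form the interval $[p_v,q_v)$.*

*Proof.* Let $x$ have descent word $v$, of length $n$. The points whose expansions begin with $v$ form the interval

$$C=\Big[p_v,\ \min_{0\le j\le n}\big(\pi(v_1\dots v_j0^\infty)+\beta^{-j}\big)\Big).$$

On $C$, each function $T^jz-z$ with $1\le j\le n$ is affine and increasing. Let $z_0\le x$ be the least point of $C$ with $T^jz_0\ge z_0$ for all $0<j<n$. Then $T^nz_0<z_0$.

If $z_0>p_v$, minimality gives $T^jz_0=z_0$ for some $0<j<n$. Then all iterates of $z_0$ are at least $z_0$, a contradiction. So $z_0=p_v$. Hence $z\in C$ has descent word $v$ exactly when $T^nz<z$, that is, when $z<\pi(v^\infty)$. ∎

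In particular, descent words contain a nonzero digit. If $u$ begins with exactly $j$ zeros, then every $\phi(0y)$ begins with at least $j+1$ zeros. So $\phi$ is strictly increasing. The first form of $\psi$ is increasing on $\Sigma$, and the second is increasing on each of $0\Sigma$ and $1\Sigma$. Thus both $(A_i,B_i)$ are pairs. Both forms of $\psi$ commute with $\sigma$ and are injective on $\Sigma'$.

**Lemma 4.2.** *Every sequence in $\phi(\Omega_1)\cup\psi(\Omega_2)$ has a tail in $d(J)$. A cycle word $w$ of $\Omega_1$ gives a cycle in $J$ of least period $|\phi(w)|$. A cycle word $w$ of $\Omega_2$ gives one of least period $|w|$.*

*Proof.* None of these sequences ends in $0^\infty$. We must show that their late tails lie in $[0^\infty,d(a)]\cup[d(b),\mathbf r)$.

Let $y\in\Omega_1$. Late tails of the form $\phi(0z)$ are at most $d(a)$. Now let $1z$ be a late tail of $y$. Some $01^jz$ with $j\ge1$ is a late tail too, so

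$$d(b)\le\phi(1z)\le\phi(1^jz)<d(q^-).$$

Hence $d(b)\le\phi(1z)<d(x)$ for some $x\in I_u$. All three sequences begin with $u$. For $0\le i<|u|$ it follows that

$$d(b)\le\sigma^id(b)\le\sigma^i\phi(1z)<\sigma^id(x)<\mathbf r.$$

This proves the first claim for $\phi$. It also shows that the orbit is in $(0,a]$ exactly at the blocks $\phi(0)$. Any period therefore preserves these blocks, and injectivity of $\phi$ gives the stated least period.

Let $y\in\Omega_2$, and suppose $b\ge c/\beta$. For each late tail $z$ there are late tails $10^iz$ and $01^jz$ with $i,j\ge0$. So

$$d(b)\le\psi(0^iz)\le\psi(z)\le\psi(1^jz)<\mathbf r.$$

If $b<c/\beta$, the inequalities missing from the definitions of $A_2$ and $B_2$ hold automatically: $\psi(0z)\ge c^\infty>d(b)$ and $\psi(1z)\le c^\infty<\mathbf r$. In both cases $\psi$ preserves least periods on $\Sigma'$. ∎

We will twice use the following observation.

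> **(‡)** Let $V\ne V'$ be words of equal length. If every infinite concatenation of them has a tail in $d(J)$, then $\dim_HJ>0$.

Indeed, the $\pi$-values of these concatenations form a self-similar set covered by countably many affine copies of $J$. The periodic sequences $V^\infty$ and $V'^\infty$ lie in $d(J)$, so the two contractions have distinct fixed points. High iterates of these contractions satisfy strong separation, so the self-similar set has positive dimension.

**Lemma 4.3.** *We have $N<\infty$ if and only if $(*)$ holds. In that case every $n\ge N$ lies in $\mathrm{Per}(a,b)$, and $\dim_HJ>0$.*

*Proof.* Note that $\varepsilon_n\downarrow1/\beta$ and $\xi-1/\beta<c/\beta$. So (N3) holds for some $n$ exactly when one of the last two alternatives of $(*)$ holds.

Condition (N1) implies $\beta a>1\ge q$. Condition (N2) implies $\beta a>p_v\ge q$, because distinct descent intervals are disjoint.

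Conversely, suppose $\beta a>q$. If $q=1$, then (N1) holds for large $n$. If $q<1$, choose an iterated preimage of $0$ in $(q,\min(1,\beta a))$. Such points are dense. It lies in some $I_v$ that does not contain $b$. So $b<p_v<\beta a$, and (N2) holds for large $n$.

Now let $N<\infty$. According to the condition satisfied by $N$, we define words $V_n$ of length $n$ for all $n\ge N$, and examine their infinite concatenations.

- For (N1), take $V_n=10^{n-1}$. All tails have values in $(0,\varepsilon_N]\subset(0,a]$.
- For (N3), take $V_n=(c-1)c^{n-1}$ or $V_n=(c+1)c^{n-1}$. All tails have values in $[\xi-\varepsilon_N,\xi]$ or $[\xi,\xi+\varepsilon_N]$, respectively, and hence in $[b,1)$.
- For (N2), take $V_n=v0^{n-|v|}$ and put $x=p_v/(1-\beta^{-N})$. Every concatenation has its value in $(p_v,x]\subset I_v$. So tails starting within a block $v$ have values in $(b,1)$. The other tails have values in $(0,x/\beta]\subset(0,a]$.

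In each case all concatenations lie in $d(J)$, and $V_n^\infty$ has least period $n$. For (N2), this is because the orbit makes just one run in $(0,a]$ per block. Finally, apply (‡) to $V_NV_{N+1}$ and $V_{N+1}V_N$. ∎

**Lemma 4.4.** *For each $x\in J$, at least one of the following holds.*

1. *$d(x)$ ends in $\phi(y)$ with $y\in\Omega_1$, or in $\psi(y)$ with $y\in\Omega_2$.*
2. *$b\le\xi$, and the orbit of $x$ lands on $\xi$.*
3. *$N<\infty$.*

*If $x$ has least period $n$, the same is true with $y$ periodic in (1) and with $N\le n$ in (3).*

*Proof.* **Case 1: the orbit contains a point $z\in[1/\beta,a]$.** The orbit avoids $0$, so $z>1/\beta$ and (N1) holds for large $n$. If $z$ has period $n$, then $z\ge\varepsilon_n$, because its first digit is nonzero. So $N\le n$.

**Case 2: Case 1 fails, and the orbit visits $(0,a]$ infinitely often.** Each such visit carries the digit $0$. Starting at one visit, mark times recursively as follows.

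- If the current marked point is in $(0,a]$, mark the next time.
- If it is at least $b$, it is not in $E$, since the orbit later returns to $(0,a]$. So it lies in some $I_v$. Mark the time $|v|$ steps later.

A step of the first kind ends in $(0,\beta a]$, and a step of the second kind decreases the point. So **every marked point is at most $\beta a$**. Points skipped in a step of the second kind are at least $b$, so all later visits to $(0,a]$ are marked. Both kinds of step occur infinitely often.

Suppose some marked point $z\ge b$ lies in an interval $I_v$ that does not contain $b$. Then $b<p_v<z\le\beta a$, so (N2) holds for large $n$. If $z$ has period $n$, then $n>|v|$, since otherwise its orbit would never go below $z$. So $z\ge p_v/(1-\beta^{-n})$, and (N2) holds for this $n$.

Otherwise $b\notin E$, and every marked point that is at least $b$ lies in $[b,q)\subset I_u$. The marking then writes a tail of $d(x)$ as $\phi(y)$ with $y\in\Sigma'$. All marked points are less than $q$, so $y\in\Omega_1$. If $x$ is periodic, so are the marking and $y$.

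**Case 3: the orbit eventually stays in $[b,1)$.** Replace $x$ by an iterate whose whole orbit lies there.

If $b\ge c/\beta$, all digits are $c$ or $c+1$, so $d(x)=\psi(y)$ for some $y\in\Sigma$. If $b<c/\beta$, the same conclusion holds provided all digits are at least $c-1$ and the digits different from $c$ alternate between $c-1$ and $c+1$. In either situation, an eventually constant $y$ gives (2), and any other $y$ lies in $\Omega_2$. In the latter case $y$ is periodic if $x$ is.

There remain two possibilities, both with $b<c/\beta$.

- *Some tail begins with $(c+1)c^j(c+1)$.* This tail is at least $((c+1)c^{n-1})^\infty$ for all large $n$, and also when $n$ is a period of $x$. By Parry's theorem the latter sequence is then a greedy expansion. So $\xi+\varepsilon_n<1$.
- *Some tail begins with $(c-1)c^j(c-1)$, or with a digit less than $c-1$.* For the same values of $n$, this tail is at most the greedy expansion $((c-1)c^{n-1})^\infty$. So $\xi-\varepsilon_n\ge b$.

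Thus (N3) holds for these $n$. ∎

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Part (2) is Lemma 4.3. Part (1) follows from Lemmas 4.2–4.4 and Proposition 3.3, because $|w|$ and $|\phi(w)|$ depend only on the content of $w$.

Suppose $N=\infty$. By Lemmas 4.2 and 4.4, up to finite prefixes, $d(J)$ consists of $\phi(\Omega_1)$, of $\psi(\Omega_2)$, and of $c^\infty$ if $b\le\xi$. Proposition 3.2(b),(c) gives the criteria for $D_0$ and $D_1$.

*The set $D_+$.* Suppose one pair satisfies $H(\theta)$. We treat the first alternative in Proposition 3.2(a); the second is handled identically. Put $U=1(10)^{n_0}$ and $U'=1(10)^{n_0+1}$. The words $\theta(UU')$ and $\theta(U'U)$ are distinct and have the same content and the same first letter. So $\phi$ or $\psi$ maps their concatenations onto the concatenations of two distinct words of equal length. Now (‡) gives $\dim_HJ>0$.

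Suppose neither pair satisfies any $H$. The first $n$ digits of $\phi(y)$ or $\psi(y)$ depend only on the first $n+1$ letters of $y$. By Proposition 3.2(d), for each $\ell$ the set $J$ is a countable union of sets that can be covered, for every $k$, by $2^k$ intervals of length $O(\beta^{-k\ell})$. So $\dim_HJ\le\log2/(\ell\log\beta)$ for all $\ell$, and $\dim_HJ=0$.

*The set $D_2$.* Suppose one pair satisfies a primary $H(\theta)$, again with the first alternative. Put $\ell_i=|\phi(\theta(i))|$ for the first pair, or $\ell_i=|\theta(i)|$ for the second. The matrices of $L$ and $R$ are unimodular and $|\phi(0)|=1$, so $\gcd(\ell_0,\ell_1)=1$.

For $m\ge1$ and $n>mn_0$, the word

$$\big(1(10)^{n_0}\big)^{m-1}\,1(10)^{n-(m-1)n_0}$$

is primitive. By Lemmas 3.1 and 4.2, it yields the period $n(\ell_0+\ell_1)+m\ell_1$. Letting $1\le m\le\ell_0+\ell_1$ gives all large integers.

If neither pair satisfies a primary $H$, Proposition 3.2(e) gives integers $k_1,k_2\ge2$ with

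$$\mathrm{Per}(a,b)\subset\{1\}\cup k_1\mathbb N\cup k_2\mathbb N.\tag{5.1}$$

This set is not cofinite. ∎

*Proof of Corollary B.* (1) Outside $D_2$ we have (5.1), which excludes three pairwise coprime periods greater than $1$. Theorem A also gives $D_2\subset D_+$. Example 1 shows that two coprime periods do not suffice.

(2) Put $\tau=\sup E$. We have $\tau<1$, since $Tx<x$ on the last branch. The infimum $z$ of any orbit lies in $E$. Otherwise $z\in I_v$ for some $v$, and orbit points close to $z$ would be mapped below $z$ by $T^{|v|}$.

So if $b>\tau$, every orbit avoiding $0$ enters $(0,b)$, and hence enters $[b/\beta,b)$. Thus $J=\emptyset$ whenever $b>\tau$ and $a<b/\beta$. This gives the upper bound.

Suppose now that $J=\emptyset$ and $b-a<(1-1/\beta)\tau$. Then $E\cap[b,1)=\emptyset$, so $b\in I_u=[p,q)$ with $p\ge\tau$. Also $a>0$, and $\beta a\le q$ by Theorem A. After enlarging the hole slightly, we may assume

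$$p<b<q,\qquad \beta a<q,\qquad \beta(b-p)<\beta a-p.$$

In particular $b<\beta a$. On $I_u$ put $G(x)=T^{|u|}x=\beta^{|u|}(x-p)$. Then

$$0<\beta G(b)<G(\beta a)<\beta a.$$

Let $K=[G(b),a]\cup[b,\beta a]$. The continuous map equal to $T$ on the first interval and to $G$ on the second has image $[G(b),\beta a]\supset K$. By compactness, one of its orbits stays in $K$. That gives a point of $J$, a contradiction. ∎

## 6. Proof of Theorem C

First consider $\beta x \bmod 1$, and suppose $J$ has no cycle. Then $N=\infty$ and neither pair satisfies any $P$. So each nonempty $\Omega_i$ has a primary address in outcome (III). By (†), its elements end in concatenations of $\theta_n(0)$ and $\theta_n(1)$, for every $n$. These are arbitrarily long factors of one Sturmian word (see [KSZ, §2]).

Sturmian shifts are uniquely ergodic, so all elements of $\Omega_i$ have the same block frequencies. Each of the two pieces of $J$ therefore carries at most one ergodic measure. The first of these charges $(0,a]$, and the second is supported in $[b,1]$. So their supports differ.

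For the construction we use a result of Bruin and Troubetzkoy [BT, Proposition 3, Theorems 7 and 11]. There are $0<\mu<\lambda<1$ such that the map

$$f(x)=\begin{cases}x+\lambda,&0\le x<1-\lambda,\\ x+\mu,&1-\lambda\le x<1-\mu,\\ x+\mu-1,&1-\mu\le x<1\end{cases}$$

has the following properties:

- it has no periodic points;
- the closure of $\bigcap_nf^n[0,1)$ is a Cantor set on which $f$ is minimal;
- it is not uniquely ergodic.

We realize $f$ as a survivor system. Let $e(x)=0,6,7$ on the three branches, and put

$$g_\beta(x)=\sum_{n\ge0}e(f^nx)\,\beta^{-n-1}.$$

This function is right-continuous and has left limits. The difference $g_\beta(1^-)-g_\beta(0)$ is continuous in $\beta$. It is at least $7/3-7/6>1$ at $\beta=3$, and it tends to $0$ as $\beta\to\infty$. Fix $\beta>3$ for which it equals $1$. Put $h=g_\beta-g_\beta(0)$ and $\alpha=(\beta-1)g_\beta(0)$. Then $h(0)=0$, $h(1^-)=1$, and

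$$h(fx)=\beta h(x)+\alpha-e(x).\tag{6.1}$$

**Step 1: $h$ is nondecreasing.** Let $\delta=\sup_{x\le y}(h(x)-h(y))\ge0$, so that $-\delta\le h\le1+\delta$. Take $x\le y$. By (6.1), $h(x)-h(y)$ is at most $\delta/\beta$ if the two points share a branch, and at most $2\delta/\beta$ otherwise. Since $\beta>2$, we get $\delta=0$.

Equation (6.1) also shows that $h$ jumps at $1-\lambda$ and is continuous at $z=1-\mu$.

**Step 2: $h$ is strictly increasing.** Suppose not, and call a maximal open interval of constancy a *plateau*. No plateau contains $1-\lambda$. A plateau not containing $z$ is translated by $f$ into a plateau.

Only finitely many plateaus exceed a given length. No plateau is translated into itself by an iterate of $f$, since $f$ has no periodic points. So there is a plateau $V\ni z$, and every plateau is eventually translated into it.

In particular, each of the two halves of $V$ is translated back into $V$ by a positive iterate of $f$. The left half moves by some $t>0$, and the right half by some $-t'<0$. By right-continuity, these translations extend to the left endpoints. Together they map $[z-t',z+t)$ onto itself. This interval therefore lies in $\bigcap_nf^n[0,1)$, a contradiction.

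**Step 3: the survivor set.** We now know that $h$ maps into $[0,1)$ and that $\alpha=h(\lambda)\in(0,1)$. By (6.1), $h\circ f=S\circ h$, where $Sx=\beta x+\alpha \bmod 1$.

The complement of the image of $h$ is the union of the gaps $[h(x^-),h(x))$. Let $[a,b)$ be the gap at $1-\lambda$. Every other nonempty gap is mapped by $S$ onto a gap $\beta$ times as long, so it eventually maps onto $[a,b)$. Hence the image of $h$ is exactly the set of points that never enter $[a,b)$.

Passing to the open hole $(a,b)$ adds only iterated preimages of $a$, including $a$ itself. These are not periodic, because $Sa=0=h(0)$. So the survivor set has no cycle.

Finally, two distinct ergodic measures of $f$ are non-atomic and, by minimality, charge the same intervals. Their images under the strictly increasing map $h$ are distinct ergodic measures of $S$ with the same support. ∎

## References

- [Ag] N. Agarwal, *The k-transformation on an interval with a hole*, Qual. Theory Dyn. Syst. 19 (2020); arXiv:1704.02604.
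- [AK1] P. Allaart, D. Kong, *Critical values for the β-transformation with a hole at 0*, Ergodic Theory Dynam. Systems 43 (2023), 1785–1828.
- [AK2] P. Allaart, D. Kong, *The β-transformation with a hole at 0: the general case*, arXiv:2411.03516.
- [ALMT] Ll. Alsedà, J. Llibre, M. Misiurewicz, C. Tresser, *Periods and entropy for Lorenz-like maps*, Ann. Inst. Fourier 39 (1989), 929–952.
- [BLRS] J. Berstel, A. Lauve, C. Reutenauer, F. Saliola, *Combinatorics on Words: Christoffel Words and Repetitions in Words*, CRM Monograph Series 27, AMS.
- [Bi] Y. Bi, *Periodic points in the β-transformation with a hole at 0*, arXiv:2503.10039.
- [BT] H. Bruin, S. Troubetzkoy, *The Gauss map on a class of interval translation mappings*, Israel J. Math. 137 (2003); arXiv:math/0211351.
- [C] L. Clark, *The β-transformation with a hole*, Discrete Contin. Dyn. Syst. 36 (2016); arXiv:1412.6384. Numbering refers to the arXiv text.
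- [GS] P. Glendinning, N. Sidorov, *The doubling map with asymmetrical holes*, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1302.2486.
- [HS] K. G. Hare, N. Sidorov, *On cycles for the doubling map which are disjoint from an interval*, Monatsh. Math. 175 (2014); arXiv:1308.2905.
- [KKLL] C. Kalle, D. Kong, N. Langeveld, W. Li, *The β-transformation with a hole at 0*, Ergodic Theory Dynam. Systems 40 (2020), 2482–2514.
- [KSZ] V. Komornik, W. Steiner, Y. Zou, *Unique double base expansions*, arXiv:2209.02373.
- [LM] R. Labarca, C. G. Moreira, *Essential dynamics for Lorenz maps on the real line and the lexicographical world*, Ann. Inst. H. Poincaré Anal. Non Linéaire 23 (2006).
- [P] W. Parry, *On the β-expansions of real numbers*, Acta Math. Acad. Sci. Hungar. 11 (1960), 401–416.
- [SLD] Y. Sun, B. Li, Y. Ding, *Topological expansive Lorenz maps with a hole at critical point*, arXiv:2311.02465.
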